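\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\Rp}{\R_+}
\newcommand{\Rpb}{\overline{\R}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tO}{\widetilde\Omega}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
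\renewcommand{\Im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Stable and unstable columnar vortices with monotone vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gallay and Smets proved that an inviscid columnar vortex is spectrally
stable in three dimensions if its vorticity and its Richardson function
both decrease away from the axis, and they asked whether the second
hypothesis is needed. We show that it cannot be dropped: smooth vortices
with positive decreasing vorticity can be unstable in any prescribed
non-axisymmetric and non-planar Fourier sector. The sum of two concentric
Lamb-Oseen vortices of very different radii is an explicit unstable example.
On the other hand, we prove that stability holds as soon as the Richardson
function is nonincreasing inside the radius of maximal velocity, and we find
the optimal radius beyond which the criterion of Howard and Gupta need not be
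checked. The proofs rest on a real quantity that measures absorption at a
critical layer. It is nonnegative everywhere if and only if the vortex remains
stable whenever a core of arbitrary radius is set in rigid rotation.
\end{abstract}

\section{Introduction}\label{sec1}

A straight vortex column in an ideal homogeneous fluid is subject to two
classical instabilities, both studied by Rayleigh. The shear instability
requires a non-monotone vorticity \cite{Ra1}, and the centrifugal instability
requires that the squared circulation decrease somewhere \cite{Ra2}. A
vortex with positive and decreasing vorticity is immune to both.
{\em Is such a vortex stable under all three-dimensional perturbations?}

Gallay and Smets \cite{GS1} gave a positive answer, at the spectral level,
under the additional hypothesis that the local Richardson number is a
decreasing function of the radius. They suspected that this hypothesis was only
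technical, and left its removal as an open problem, see
\cite[Section~1.2]{GS1} and \cite[Section~3]{Ga}. We show here that the
answer to the general question is negative. We also show that the hypothesis
is superfluous wherever the azimuthal velocity decreases, whereas in the
region of weak shear it cannot be relaxed by any positive power of the radius.

\subsection{Columnar vortices and their normal modes}\label{subsec11}

In cylindrical coordinates $(r,\theta,z)$, consider the steady solution
$V(r)e_\theta$ of the incompressible Euler equations in $\R^3$. Its vorticity
is $W(r)e_z$, and its angular velocity is
\begin{equation}\label{eq:Om}
  \Omega(r) \,=\, \frac{V(r)}{r} \,=\, \frac{1}{r^2}\int_0^r W(s)s\dd s\,.
\end{equation}
The Rayleigh function $\Phi$, the Richardson function $J$, and the
dimensionless shear $S$ are
\[
  \Phi \,=\, 2\Omega W\,,\qquad J \,=\, \frac{\Phi}{(\Omega')^2}\,,\qquad
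  S \,=\, -\frac{r\Omega'}{\Omega} \,=\, 2-\frac{W}{\Omega}\,.
\]
Note that $V'=(1-S)\Omega$. With $\Rp=(0,\infty)$ and $\Rpb=[0,\infty)$, the
hypotheses of \cite{GS1} are the following.

\smallskip\noindent{\bf Assumption H1:} {\em $W\in\cC^1(\Rpb)$ is positive,
$W'(0)=0$, $W'<0$ on $\Rp$, $W'(r)\to0$ as $r\to\infty$, and
$\int_0^\infty W(r)r\dd r<\infty$.}

\smallskip\noindent{\bf Assumption H2:} {\em $J'<0$ on $\Rp$, and
$rJ'(r)\to0$ as $r\to\infty$.}

\smallskip
In \cite{GS1} the decay of $W'$ is deduced from H2; we have moved it to H1
because it is part of the functional setting. We denote by $\MM$ the class of
profiles satisfying H1, and we call $W$ {\em smooth} if $W(|x|)$ is of class
$\cC^\infty$ on $\R^2$. If $W\in\MM$, then $0<S<2$ on $\Rp$ and $S(0)=0$.
Moreover $S\to2$ at infinity, because $r^2W\to0$.

A perturbation $(u(r),p(r))\,e^{st+im\theta+ikz}$ of the velocity and pressure
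solves the linearized equations if
\begin{equation}\label{eq:modes}
\begin{aligned}
  (s+im\Omega)u_r-2\Omega u_\theta \,&=\, -p'\,, &\qquad
  (s+im\Omega)u_z \,&=\, -ikp\,,\\
  (s+im\Omega)u_\theta+Wu_r \,&=\, -\tfrac{im}{r}\,p\,, &
  \tfrac1r(ru_r)'+\tfrac{im}{r}\,u_\theta+iku_z \,&=\, 0\,.
\end{aligned}
\end{equation}
Throughout the paper $m\in\Z$ and $k\neq0$. We say that $W$ is {\em unstable
in the sector $(m,k)$} if \eqref{eq:modes} has a solution with
$0\neq u\in L^2(\Rp,r\dd r)^3$ for some $s$ with $\Re(s)>0$, which is then
called an unstable eigenvalue. Otherwise $W$ is {\em stable} in that sector.

For $W\in\MM$ this agrees with the notion used in \cite{GS1}. There the
linearized vorticity equation is written $\partial_t\omega=L_{m,k}\omega$, with
\begin{equation}\label{eq:L}
  L_{m,k}\omega \,=\, -im\Omega\,\omega+r\Omega'\omega_re_\theta+ikWu-W'u_re_z\,,
\end{equation}
where $u$ is given by the Biot-Savart law. This is a bounded operator on the
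space $X_{m,k}$ of divergence-free fields in $L^2(\Rp,r\dd r)^3$, and
stability is equivalent to $\sigma(L_{m,k})\subset i\R$, see
Section~\ref{subsec22}. The main theorem of \cite{GS1} states that H1 and H2
together imply this inclusion for all $m\in\Z$ and $k\neq0$.

\subsection{Main results}\label{subsec12}

Our first result removes H2 outside the radius of maximal velocity.

\begin{thm}\label{thm:stab}
Let $W\in\MM$, and assume that $J'(r)\le0$ at every $r>0$ where $V'(r)>0$. Then
$\sigma(L_{m,k})\subset i\R$ for all $m\in\Z$ and all $k\neq0$.
\end{thm}

\begin{rem}
Assumption H2 forces $W=\cO(r^{-4})$ at infinity, whereas
Theorem~\ref{thm:stab} requires no decay beyond H1. For instance, if
$W=2(1+r^2)^{-3/2}$ and $t=(1+r^2)^{1/2}$, then
\[
  S \,=\, 2-\frac{t+1}{t^2}\,,\qquad J \,=\, \frac{2t^2(t+1)^2}{(2t+1)^2(t-1)}\,.
\]
Here $J\to\infty$ at infinity, so H2 fails. But $J$ decreases for $t\le2$,
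and $V'<0$ for $t\ge2$, so the vortex is stable.
\end{rem}

In a fixed sector, Howard and Gupta \cite{HG} proved stability when the
inequality
\begin{equation}\label{eq:HG}
  \frac{k^2}{m^2}\,J(r) \,\ge\, \frac14
\end{equation}
holds for all $r>0$. The next theorem localizes this criterion in an optimal
way. Its second part shows that H1 alone does not imply stability in any
sector with $mk\neq0$.

\begin{thm}\label{thm:HG}
Let $m\neq0$, $k\neq0$, and set
\[
  S_m \,=\, \frac{4}{|m|+2}\,,\qquad
  r_{m,k} \,=\, \frac{1}{|k|}\Bigl(\frac{|m|}{|m|+2}\Bigr)^{1/2}\,.
\]
1) A profile $W\in\MM$ is stable in the sector $(m,k)$ if \eqref{eq:HG} holds
wherever $S(r)<S_m$. This is the case, in particular, if \eqref{eq:HG} holds
on $(0,r_{m,k})$.\\[1mm]
2) For any $r_0\in(0,r_{m,k})$, there is a smooth profile $W\in\MM$ which
satisfies \eqref{eq:HG} on $(0,r_0]$ and is unstable in the sector $(m,k)$.
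\end{thm}

The part of H2 that is kept in Theorem~\ref{thm:stab} is sharp in the
following sense.

\begin{thm}\label{thm:sharp}
For any $m\neq0$, $k\neq0$ and $\beta>0$, there is a smooth profile $W\in\MM$,
unstable in the sector $(m,k)$, such that $r^{-\beta}J(r)$ is nonincreasing on
$\Rp$ and $J'(r)\le0$ wherever $S(r)\ge\beta$.
\end{thm}

Instability does not require a finely tuned profile. It is enough that the
vortex have two well separated scales.

\begin{thm}\label{thm:two}
Let $W,\tW\in\MM$ be real analytic on $\Rpb$, and let $|m|\ge2$, $k\neq0$,
$n\in\N$. For all sufficiently small $\eps>0$, the profile
$W_\eps(r)=W(r)+\tW(r/\eps)$, which belongs to $\MM$, has at least $n$
distinct unstable eigenvalues in the sector $(m,k)$.
\end{thm}

This applies for example to $e^{-r^2}+\delta e^{-r^2/\eps^2}$, for any fixed
$\delta>0$. Now give $\MM$ the topology used in \cite{GS1}, namely that of
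$\cC^1_b(\Rpb)$, with norm $\|W\|_{L^\infty}+\|W'\|_{L^\infty}$.

\begin{cor}\label{cor:generic}
If $|m|\ge2$, the profiles that are unstable in the sector $(m,k)$ for some
$k\neq0$ form an open and dense subset of $\MM$.
\end{cor}

Theorems~\ref{thm:stab}, \ref{thm:HG} and \ref{thm:sharp} all follow from one
criterion. For $m\neq0$, write
\begin{equation}\label{eq:notation}
  s=-imc\,,\qquad g=c-\Omega\,,\qquad \kappa=\frac km\,,\qquad h=1+\kappa^2r^2\,.
\end{equation}
Eliminating $u_\theta$ and $u_z$ from \eqref{eq:modes}, we obtain for
$\psi=ru_r$ and $q=-imp$ the system
\begin{equation}\label{eq:psiq}
  rg\,\psi' \,=\, -W\psi+hq\,,\qquad rg\,q' \,=\, (m^2g^2-\Phi)\psi+2\Omega q\,.
\end{equation}
Given $\rho>0$, take $c=\Omega(\rho)$ and let $(\psi,q)$ be a nontrivial real
solution on $(\rho,\infty)$ that decays at infinity. We define the
{\em absorption coefficient}
\begin{equation}\label{eq:Tdef}
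  T(\rho) \,=\, \lim_{r\to\rho_+}\frac{hq^2-(W+2\Omega)\psi q+\Phi\psi^2}
  {\Omega(\rho)-\Omega(r)}\,.
\end{equation}
The limit exists, see Section~\ref{subsec31}, and its sign does not depend on
the normalization. Let also $W^\rho$ be the profile equal to $2\Omega(\rho)$ on
$[0,\rho)$ and to $W$ on $[\rho,\infty)$. In other words, the vorticity is
replaced by its mean value in the disc of radius $\rho$. The core then rotates
rigidly, and the outer flow is unchanged. For this discontinuous profile,
$u_r$ and $p$ are required to be continuous in \eqref{eq:modes}, as for
Rankine's vortex.

\begin{thm}\label{thm:crit}
Let $W\in\MM$, and fix a sector $(m,k)$ with $mk\neq0$.\\[1mm]
1) If $T\ge0$ on $\Rp$, then $W$ is stable, and so is $W^\rho$ for every
$\rho>0$.\\[1mm]
2) If $T(\rho)<0$, then $W^\rho$ has infinitely many unstable eigenvalues.
Moreover, some unstable profile in $\MM$ has the same velocity as $W$ on
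$[\rho,\infty)$.
\end{thm}

Thus all the vortices $W^\rho$ are stable if and only if $T\ge0$.

\subsection{Earlier work and remaining questions}\label{subsec13}

The neutral oscillations of a vortex column were found by Kelvin \cite{Ke}.
To our knowledge, the only general stability results in the sectors $mk\neq0$
are those of Howard and Gupta \cite{HG} and of Gallay and Smets \cite{GS1}.
The latter authors went on to prove subexponential growth of the linearized
group in the energy space \cite{GS2}, still under H2. Albritton and
O\.za\'nski \cite{AO} constructed unstable modes for columns that carry an
axial flow, and Miao, Ren and Zhang \cite{MRZ} studied the linear stability
of columns driven by the Coriolis force. In the physical literature, vortices
with monotone (potential) vorticity are known to be destabilized by gravity
waves in shallow water \cite{Fo} and in stratified fluids \cite{LB}. In our
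examples the fluid is homogeneous, and the waves are the Kelvin waves of the
vortex itself.

Several ideas used below are classical. The flux identity \eqref{eq:flux} is
a pointwise form of the identities in \cite{Ho,HG}. The jump of the flux across
a critical layer was used by Miles \cite{Mi2} to classify singular neutral
modes. It describes absorption of waves when the Richardson number exceeds
$1/4$ \cite{BB}, and allows for over-reflection otherwise \cite{Jo}. Stability
conditions based on the exclusion of singular neutral modes appear in
\cite{HM} for stratified shear flows, and in \cite{GS1}. Our barriers are
Riccati counterparts of the upper solutions of \cite[Section~4.6]{GS1}, and
the reconstruction of a profile from $J$ comes from \cite[Section~6.4]{GS1}.
The mechanism in Theorem~\ref{thm:two}, where a neutral wave is amplified by a
remote critical layer, is analogous to that of Miles for wind waves
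\cite{Mi1}. Unlike \cite{GS1}, we use no homotopy of profiles to prove
stability. We propagate the sign of the flux inward from infinity, by the
maximum principle in the spectral variable.

Some questions remain. We do not claim that the region $\{V'>0\}$ in
Theorem~\ref{thm:stab} is the smallest possible, nor that $T\ge0$ is necessary
for the stability of $W$ alone. We give no lower bound on the growth rates;
those found in Theorem~\ref{thm:two} tend to zero with $\eps$. Finally, the
topology in Corollary~\ref{cor:generic} does not control the circulation, and
our proof takes advantage of this.

\subsection{Plan of the paper}\label{subsec14}

Section~\ref{sec2} sets up the spectral problem as a planar system. In
Section~\ref{sec3} we describe its solutions near a critical layer and give
sufficient conditions for $T\ge0$. The stability statements are proved in
Section~\ref{sec4}. In Section~\ref{sec5} we produce unstable modes from a
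negative value of $T$, and we construct the profiles of Theorems~\ref{thm:HG}
and \ref{thm:sharp}. Section~\ref{sec6}, which relies only on
Section~\ref{sec2}, treats vortices with two scales. Two lemmas on ordinary
differential equations are proved in the appendix.

\section{The spectral problem as a planar system}\label{sec2}

The case $m=0$ of Theorem~\ref{thm:stab} is Rayleigh's criterion, see
\cite[Section~2.1]{GS1}. System \eqref{eq:psiq} depends only on $m^2$ and $k^2$,
and is invariant under complex conjugation. We may therefore assume that
$m\ge1$ and $k>0$. Unstable eigenvalues then correspond to $c=b+ia$ in the
upper half-plane $\bbH=\{a>0\}$. From now on {\em a dot denotes the operator
$r\partial_r$}, and
\[
  \mu \,=\, \dot g \,=\, 2\Omega-W \,=\, S\Omega\,,\qquad \Sigma \,=\, \Omega+W/2\,.
\]

\subsection{The flux identity}\label{subsec21}

In terms of $Y=g^{-1/2}(\psi,q)$, system \eqref{eq:psiq} takes the trace-free
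form
\begin{equation}\label{eq:Y}
  \dot Y \,=\, \Bigl(\frac{A(r)}{g}+m^2gN\Bigr)Y\,,\qquad
  A=\begin{pmatrix}-\Sigma&h\\-\Phi&\Sigma\end{pmatrix},\quad
  N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
If $W$ is of class $\cC^1$, we can also eliminate $q=(g\dot\psi+W\psi)/h$ to
obtain the usual scalar equation
\begin{equation}\label{eq:scalar}
  -r\partial_r\Bigl(\frac{\dot\psi}{h}\Bigr)+\cV\psi \,=\, 0\,,\qquad
  \cV \,=\, m^2-\frac{\kappa^2r^2\Phi}{hg^2}-\frac rg\,\partial_r\Bigl(\frac Wh\Bigr)\,.
\end{equation}
For $Y\in\C^2$, define the {\em flux} $I$ and the Hermitian form $Q_r$ by
\[
  I(Y) \,=\, \Im(Y_1\bar Y_2)\,,\qquad
  Q_r(Y) \,=\, h|Y_2|^2-2\Sigma\Re(Y_1\bar Y_2)+\Phi|Y_1|^2\,.
\]
The flux is invariant under real matrices of determinant one. Since
$1/\bar g-1/g=2ia/|g|^2$, every solution of \eqref{eq:Y} satisfies
\begin{equation}\label{eq:flux}
  r\partial_r\,I(Y) \,=\, -a\Bigl(m^2|Y_1|^2+\frac{Q_r(Y)}{|g|^2}\Bigr)\,.
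\end{equation}
Completing the square, we find
\begin{equation}\label{eq:Qlow}
  Q_r(Y) \,=\, |Y_2-\Sigma Y_1|^2+\kappa^2r^2|Y_2|^2-\tfrac14\mu^2|Y_1|^2
  \,\ge\, -\Omega^2|Y_1|^2\,.
\end{equation}

Let $W\in\MM$ and $\nu=(1-4\kappa^2J)^{1/2}\in[0,1)\cup i\Rp$. The matrix $A^2$
is $\mu^2\nu^2/4$ times the identity, and the real polynomial
\[
  R(r,y) \,:=\, Q_r(1,y) \,=\, (y-W)(y-2\Omega)+\kappa^2r^2y^2
\]
has discriminant $\mu^2\nu^2$. Hence $Q_r\ge0$ if $\kappa^2J(r)\ge1/4$. If
$\kappa^2J(r)<1/4$, then $R(r,\cdot)$ has two roots in $(W,2\Omega)$. The smaller
one, $y_-(r)$, is given by
\begin{equation}\label{eq:ym}
  \frac{1}{y_-} \,=\, \frac{1+\nu}{2W}+\frac{1-\nu}{4\Omega}\,,
\end{equation}
and $(1,y_-)$ is an eigenvector of $A$ for the eigenvalue $-\mu\nu/2$. As $W$
and $\Omega$ decrease and $W<2\Omega$, formula \eqref{eq:ym} shows that
\begin{equation}\label{eq:ymono}
  y_-\ \hbox{is nonincreasing on any interval where } \kappa^2J<1/4
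  \hbox{ and } J'\le0\,.
\end{equation}

\subsection{Behavior at the origin and at infinity}\label{subsec22}

The following lemma is standard, see Section~\ref{subsec71}. It applies to the
profiles in $\MM$ and to the profiles $W^\rho$. We set
$e_\pm=(1,W(0)\pm mg(0))$.

\begin{lem}\label{lem:jost}
Let $W$ be positive and nonincreasing, with $r^2\Omega(r)\le C_0$ and
$W(0)-W(r)\le C_0r$.\\[1mm]
1) If $r_0>0$ and $c\notin[0,\Omega(r_0)]$, there is a unique solution
$Y^\infty(r,c)$ of \eqref{eq:Y} on $[r_0,\infty)$ such that
\[
  e^{kr}\bigl(r^{-1/2}Y^\infty_1,\,r^{1/2}Y^\infty_2\bigr) \,\to\, (1,-mc/\kappa)
  \qquad\hbox{as } r\to\infty\,.
\]
For any independent solution, $Y_1$ grows exponentially.\\[1mm]
2) If $c\notin[\Omega(r_0),\Omega(0)]$, there is a unique solution $Y^0(r,c)$ on
$(0,r_0]$ such that $r^{-m}Y^0\to e_+$ as $r\to0$. For any independent
solution, $r^mY$ tends to a nonzero multiple of $e_-$.\\[1mm]
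3) Both solutions are holomorphic in $c$, and real for real $c$. The rescaled
vectors in 1) and 2) depend continuously on $(W,\Omega)$, uniformly in $r$ and
locally uniformly in $c$. Here convergence of $(W,\Omega)$ means pointwise
convergence on $[r_0,\infty)$ with a uniform bound on $r^2\Omega$ in case 1), and
on $[0,r_0]$ with a uniform bound on $(W(0)-W(r))/r$ in case 2).
\end{lem}

The determinant $D(c)=\det(Y^0,Y^\infty)$ is independent of $r$ and holomorphic
outside $[0,\Omega(0)]$. For $c\in\bbH$, the number $s=-imc$ is an unstable
eigenvalue if and only if $D(c)=0$. Indeed, $u_r=g^{1/2}Y_1/r$ can be square
integrable only if $Y$ is a multiple of both $Y^0$ and $Y^\infty$, and in that
case $u$ is bounded and decays exponentially.

Let us compare with \cite{GS1} when $W\in\MM$. By \cite[Section~2]{GS1}, the
spectrum of $L_{m,k}$ off $i\R$ is symmetric with respect to $i\R$ and consists
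of isolated eigenvalues, each of which gives a nontrivial solution of
\eqref{eq:scalar} with $u_r\in H^1(\Rp,r\dd r)$. The argument there uses H2 only
through the decay of $W'$. Conversely, if $D(c)=0$, taking the curl of
\eqref{eq:modes} shows that the vorticity $\omega$ of the mode satisfies the
eigenvalue equation for \eqref{eq:L} pointwise. That equation gives
$|\omega|\le C|u|$, so $\omega$ is an eigenfunction in $X_{m,k}$. The two notions
of stability therefore coincide.

For $c\in\bbH$ we have
\begin{equation}\label{eq:Iends}
  I(Y^0) \,\sim\, -ma\,r^{2m}\quad(r\to0)\,,\qquad I(Y^\infty)\,\to\,0\quad(r\to\infty)\,.
\end{equation}
If moreover $|c|\ge2\Omega(0)$, then $|g|\ge\Omega$, and the flux is nonincreasing
by \eqref{eq:flux}, \eqref{eq:Qlow}. Thus
\begin{equation}\label{eq:largec}
  I(Y^0) \,<\, 0 \,\le\, I(Y^\infty)\quad\hbox{on }\Rp\,,\qquad
  \hbox{if } c\in\bbH \hbox{ and } |c|\ge2\Omega(0)\,.
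\end{equation}
In particular $D\not\equiv0$.

Finally, on an interval where $g$ is real and positive, we write a nontrivial
real solution as
\begin{equation}\label{eq:prufer}
  Y \,=\, |Y|\,(\sin\vartheta,-\cos\vartheta)\,,\qquad\hbox{so that}\quad
  \dot\vartheta=-h/g<0\ \hbox{ whenever }\vartheta\in\pi\Z\,.
\end{equation}
The continuous angle $\vartheta$ thus counts the zeros of $Y_1$. We normalize the
angles of $Y^0$ and $Y^\infty$ by $\vartheta^0(0_+)\in(0,\pi)$ and
$\vartheta^\infty(\infty)=\pi/2$.

\section{Critical layers}\label{sec3}

In this section $W\in\MM$.

\subsection{The absorption coefficient}\label{subsec31}

Let $M=M(\rho)=A(\rho)/\mu(\rho)$, a real matrix with eigenvalues
$\pm\nu(\rho)/2$. If $g=|g|e^{i\phi}$ with $0\le\phi\le\pi$, we set
$g^M=\exp((\log|g|+i\phi)M)$. The next lemma is proved in
Section~\ref{subsec72}. It is important that the error in \eqref{eq:layer} is a
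relative one.

\begin{lem}\label{lem:layer}
There is a continuous map $U:\Rp\to\R^2\setminus\{0\}$ with the following
property. For any compact $K\subset\Rp$ there exist $\gamma\in(0,1/2)$ and
$C,t_0>0$ such that, if $\rho\in K$, $c=\Omega(\rho)+ia$, and $|g(r)|\le t_0$, then
\begin{equation}\label{eq:layer}
  \bigl|Y^\infty(r,c)-g^MU(\rho)\bigr| \,\le\, C\,\cE\,\bigl|g^MU(\rho)\bigr|\,,\qquad
  \cE \,:=\, |g|+a|g|^{-2\gamma}\,,
\end{equation}
and $\|g^{M}\|\le C|g|^{-\gamma}$. Here either $a>0$, or $a=0$ and $r>\rho$.
Moreover, for any $r_1>\rho$, the vector $U(\rho)$ is the image of
$Y^\infty(r_1,\Omega(\rho))$ under an invertible real matrix that depends only on
the restriction of $W$ to $[0,r_1]$.
\end{lem}

For real $U$ we have $Q_\rho(U)=\det(A(\rho)U,U)$. The matrix $|g|^M$ is real,
has determinant one and commutes with $A(\rho)$, so it preserves $Q_\rho$. When
$a=0$, it follows from \eqref{eq:layer} that $Q_r(Y^\infty)$ and
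$Q_\rho(Y^\infty)$ are both equal to $Q_\rho(U(\rho))+\cO(g^{1-2\gamma})$ as
$r\to\rho_+$. Hence the limit \eqref{eq:Tdef} exists, and with the normalization
$(\psi,q)=g^{1/2}Y^\infty$ we obtain
\begin{equation}\label{eq:T}
  T(\rho) \,=\, Q_\rho(U(\rho)) \,=\, \lim_{r\to\rho_+}Q_\rho\bigl(Y^\infty(r,\Omega(\rho))\bigr)\,.
\end{equation}
In particular $T$ is continuous, and $T(\rho)\ge0$ if $\kappa^2J(\rho)\ge1/4$.

Next, $e^{i\phi M}=\cos(\nu\phi/2)+2i\nu^{-1}\sin(\nu\phi/2)M$, and
$I(\alpha U+i\alpha'AU)=\alpha\alpha'Q_\rho(U)$ for real $\alpha,\alpha',U$.
Therefore
\begin{equation}\label{eq:Imodel}
  I\bigl(g^MU(\rho)\bigr) \,=\, \frac{\sin(\nu\phi)}{\nu\mu}\,T(\rho)\,,
\end{equation}
where $\nu,\mu$ are evaluated at $\rho$. The factor $\sin(\nu\phi)/\nu$, read as
$\phi$ if $\nu=0$, is positive for $0<\phi\le\pi$ because
$\nu\in[0,1)\cup i\Rp$. Combining \eqref{eq:layer} and \eqref{eq:Imodel}, we
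obtain for small $|g|$
\begin{align}\label{eq:I1}
  I(Y^\infty) \,&=\, \frac{\sin(\nu\phi)}{\nu\mu}\,T(\rho)+\cO\bigl(\cE|g|^{-2\gamma}\bigr)\,,\\
  \label{eq:I2}
  I(Y^\infty) \,&\ge\, -C|g|^{1-2\gamma}\,|Y^\infty|^2\,,\qquad\hbox{if } T(\rho)\ge0\,.
\end{align}

\subsection{Barriers}\label{subsec32}

Fix $\rho>0$ with $\kappa^2J(\rho)<1/4$, and let $c=b=\Omega(\rho)$, so that $g>0$
on $(\rho,\infty)$. The ratio $y=Y_2/Y_1$ solves the Riccati equation
$g\dot y+R(r,y)=m^2g^2$, which suggests the following definition.

\begin{df}
A barrier at $\rho$ is a continuous, piecewise $\cC^1$, nonincreasing function
$\eta:[\rho,\infty)\to\Rpb$ such that $\eta(\rho)=y_-(\rho)$ and
\[
  E \,:=\, g\dot\eta+R(r,\eta)-m^2g^2 \,\le\, 0\qquad\hbox{on }(\rho,\infty)\,.
\]
\end{df}

\begin{lem}\label{lem:barrier}
If there is a barrier at $\rho$, then $Y_1^\infty(\cdot,b)>0$ on $(\rho,\infty)$
and $T(\rho)\ge0$.
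\end{lem}

\begin{proof}
Let $Y=Y^\infty(\cdot,b)$ and $\zeta=\eta Y_1-Y_2$. By \eqref{eq:Y},
\[
  g\dot Y_1 \,=\, (h\eta-\Sigma)Y_1-h\zeta\,,\qquad
  g\dot\zeta \,=\, EY_1+(\Sigma-h\eta)\zeta\,.
\]
Both $Y_1$ and $\zeta$ are positive for large $r$, by Lemma~\ref{lem:jost}. Since
the off-diagonal coefficients $-h$ and $E$ are nonpositive, they remain
positive as $r$ decreases. Thus $y<\eta\le y_-(\rho)$ on $(\rho,\infty)$, so that
$Q_\rho(Y)=Y_1^2R(\rho,y)>0$. We conclude by \eqref{eq:T}.
\end{proof}

\begin{lem}\label{lem:exist}
There is a barrier at $\rho$ in each of the following cases:\\[1mm]
i) $S(\rho)\ge S_m$;\\[1mm]
ii) $S\ge1$ on $[\rho,\infty)$;\\[1mm]
iii) $J'\le0$ on $[\rho,\rho')$, where either $\rho'=\infty$ or there is a barrier
at $\rho'>\rho$.
\end{lem}

\begin{proof}
Write $w=W(\rho)$ and $\alpha=y_-(\rho)$. Then $w<\alpha<2b$ and
\begin{equation}\label{eq:alpha}
  \kappa^2\rho^2\alpha^2 \,=\, (\alpha-w)(2b-\alpha)\,.
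\end{equation}

\noindent{\bf Case i).} Take $\eta=\alpha v$, where $v=\rho^2/r^2$. As
$\dot\eta=-2\eta$, we have
\[
  E \,=\, \alpha^2v^2+\kappa^2\rho^2\alpha^2v-2b\alpha v+W(2\Omega-\alpha v)-m^2g^2\,.
\]
Since $0<W\le w$ on $[\rho,\infty)$, formula \eqref{eq:Om} gives
$2bv\le2\Omega\le2bv+w(1-v)$. Hence
\[
  W(2\Omega-\alpha v) \,\le\, w(2b-\alpha)v+w^2(1-v)\,,\qquad
  g \,\ge\, \tfrac12(2b-w)(1-v)\,.
\]
Using \eqref{eq:alpha} and then $\alpha>w$, we find
\[
  E \,\le\, (1-v)(w^2-\alpha^2v)-m^2g^2 \,\le\,
  (1-v)^2\Bigl(w^2-\frac{m^2}{4}(2b-w)^2\Bigr)\,.
\]
The last factor is nonpositive exactly when $S(\rho)=2-w/b\ge S_m$.

\smallskip\noindent{\bf Case ii).} Multiplying $W$ by a constant, we may assume
that $b=1$. Then $W\le\Omega=1-g\le\rho/r$ on $[\rho,\infty)$. By case i) we may
also assume that $S(\rho)<4/3$, so that $\alpha>w>2/3$. Take
\[
  \eta \,=\, \max(\alpha-\lambda g,0)\,,\qquad\hbox{where}\quad\lambda=\max(1,\alpha)\,.
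\]
Where $\eta=0$, we have $g\ge\min(1,\alpha)>2/3$, hence
$E=\Phi-m^2g^2\le2(1-g)^2-g^2<0$. Where $\eta>0$, we have
$\dot\eta=-\lambda(2\Omega-W)$, and expanding gives
\[
  E \,=\, (W-\alpha)\bigl(2-\alpha+2(\lambda-1)g\bigr)+\kappa^2r^2\eta^2+(\lambda^2-m^2)g^2\,.
\]
Now $\eta\le\alpha(1-g)\le\alpha\rho/r$, so that
$\kappa^2r^2\eta^2\le(\alpha-W)(2-\alpha)$ by \eqref{eq:alpha}. Thus
\[
  E \,\le\, (\lambda-1)g\,\bigl(2(W-\alpha)+(\lambda+1)g\bigr)\,.
\]
The right-hand side vanishes if $\lambda=1$. If $\lambda=\alpha>1$, it is at most
$(\alpha-1)^2g(g-2)\le0$, because $W\le1-g$.

\smallskip\noindent{\bf Case iii).} On $[\rho,\rho')$ take $\eta=y_-$, for which
$E=g\dot y_--m^2g^2\le0$ by \eqref{eq:ymono}. If $\rho'<\infty$, continue with the
barrier at $\rho'$. Replacing $\rho'$ by $\rho$ increases $g$, and this can only
decrease $E$ since $\dot\eta\le0$.
\end{proof}

\begin{cor}\label{cor:T}
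If $\kappa^2J(\rho)\ge1/4$ or $S(\rho)\ge S_m$, then $T(\rho)\ge0$.
\end{cor}

\section{The continuation argument}\label{sec4}

Let $W\in\MM$. We call a radius $r>0$ {\em passive} if $I(Y^\infty(r,c))\ge0$ for
all $c\in\bbH$. The set of passive radii is closed in $\Rp$.

\subsection{Passivity propagates inward}\label{subsec41}

\begin{prop}\label{prop:passive}
Let $0\le r_0<r_1$. If $T\ge0$ on $(r_0,\infty)$ and $r_1$ is passive, then every
$r\in(r_0,r_1]$ is passive.
\end{prop}

\begin{proof}
By closedness, it is enough to show that any $r<r_1$ sufficiently close to
$r_1$ is passive. With $Y=Y^\infty(r,c)$, set
\[
  \iota(r,c) \,=\, \frac{2I(Y)}{|Y|^2}\,,\qquad
  \Theta(r,c) \,=\, \frac{Y_2+iY_1}{Y_2-iY_1}\,,\qquad\hbox{so that}\quad
  |\Theta|^2 \,=\, \frac{1-\iota}{1+\iota}\,.
\]

\noindent{\bf Step 1.} We claim that $\iota(r,\cdot)\ge-1/2$ on $\bbH$ if $r<r_1$
is close to $r_1$. For $|c|\ge2\Omega(0)$ this follows from \eqref{eq:largec}.
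Next, apply \eqref{eq:I2} on a compact neighborhood $K\subset(r_0,\infty)$ of
$r_1$. This gives $\delta>0$ such that $\iota(r,c)\ge-1/2$ whenever
$|r-r_1|\le\delta$ and $|c-\Omega(r)|\le2\delta$. For the remaining values of $c$,
we have $\delta\le|g|\le3\Omega(0)$ on $[r,r_1]$, provided
$\Omega(r)-\Omega(r_1)\le\delta$. The propagator of \eqref{eq:Y} from $r_1$ to $r$
then tends to the identity as $r\to r_1$, uniformly in $c$. As
$\iota(r_1,c)\ge0$, the claim follows. For such a radius $r$, which we now fix,
the function $\Theta(r,\cdot)$ is holomorphic and bounded on $\bbH$.

\smallskip\noindent{\bf Step 2.} We show that
\begin{equation}\label{eq:bdry}
  \liminf_{a\to0_+}\,\iota(r,b+ia) \,\ge\, 0\,,\qquad\hbox{for all real }
  b\notin\{\Omega(r_1),\Omega(r)\}\,.
\end{equation}
If $b\notin[\Omega(r_1),\Omega(r)]$, the propagator from $r_1$ to $r$ converges as
$a\to0$ to a real matrix of determinant one. Such a matrix preserves $I$, so
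\eqref{eq:bdry} follows from the passivity of $r_1$.

Let now $b=\Omega(\rho)$ with $r<\rho<r_1$, and take $r'\in(r,\rho)$ close to
$\rho$. By \eqref{eq:layer}, $|Y^\infty(r',b+ia)|$ stays bounded and bounded away
from zero as $a\to0$. The same is true on $[r,r']$, where the system is
regular. By \eqref{eq:flux}, the fluxes at $r$ and $r'$ thus differ by $\cO(a)$.
We use \eqref{eq:I1} at $r'$, where $\phi\to\pi$ and
$\cE|g|^{-2\gamma}\to|b-\Omega(r')|^{1-2\gamma}$ as $a\to0$. Letting then
$r'\to\rho$, we get
\[
  \lim_{a\to0_+}I\bigl(Y^\infty(r,b+ia)\bigr) \,=\, \frac{\sin(\pi\nu)}{\nu\mu}\,T(\rho) \,\ge\, 0\,.
\]
This proves \eqref{eq:bdry}.

\smallskip\noindent{\bf Step 3.} A bounded holomorphic function on $\bbH$ is the
Poisson integral of its boundary values, which exist almost everywhere
\cite[Chapter~11]{Du}. By \eqref{eq:bdry}, those of $\Theta(r,\cdot)$ have modulus
at most one. Hence $|\Theta(r,\cdot)|\le1$ on $\bbH$, and $r$ is passive.
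\end{proof}

To start the continuation, we need passive radii near infinity.

\begin{lem}\label{lem:start}
For any $W\in\MM$, all sufficiently large radii are passive.
\end{lem}

\begin{proof}
Consider $W_\delta=W+\delta(1+r^2)^{-3/2}\in\MM$, for $0<\delta\le1$. The condition
$S\ge4/3$ reads $3W\le2\Omega$. It is linear in the profile, and both summands
satisfy it for large $r$. So there is $r_0$, independent of $\delta$, such that
$S_\delta\ge4/3\ge S_m$ on $(r_0,\infty)$. By Corollary~\ref{cor:T}, $T_\delta\ge0$
on that interval.

Furthermore $J_\delta\ge r^2W_\delta/(2\Omega_\delta)\to\infty$ as $r\to\infty$. For
the profile $W_\delta$ we thus have $Q_r\ge0$ for all large $r$, and these radii
are passive by \eqref{eq:flux} and \eqref{eq:Iends}.
Proposition~\ref{prop:passive} shows that every $r>r_0$ is passive for
$W_\delta$. We let $\delta\to0$ and use Lemma~\ref{lem:jost}.
\end{proof}

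\subsection{Proof of the stability results}\label{subsec42}

\begin{proof}[Proof of Theorem~\ref{thm:crit}, part 1]
By Lemma~\ref{lem:start} and Proposition~\ref{prop:passive}, all radii are
passive. Given $c\in\bbH$, we then have $I(Y^0)<0\le I(Y^\infty)$ for small $r$, by
\eqref{eq:Iends}. Hence $D(c)\neq0$, and $W$ is stable.

For the profile $W^\rho$, the vector $Y^\infty(\rho,c)$ is the same as for $W$. On
$(0,\rho)$ we have $\mu=0$, hence $Q_r\ge0$ by \eqref{eq:Qlow}. Thus
$I(Y^0(\rho,c))<0$ by \eqref{eq:flux} and \eqref{eq:Iends}, and we conclude in the
same way.
\end{proof}

The functions $J$ and $S$ are related by
\begin{equation}\label{eq:JS}
  J \,=\, r^2f(S)\,,\qquad f(S) \,=\, \frac{2(2-S)}{S^2}\,,
\end{equation}
where $f$ is a decreasing diffeomorphism of $(0,2)$ onto $\Rp$. Differentiating
\eqref{eq:JS} and the relation $W=(2-S)\Omega$, we find
\begin{equation}\label{eq:SW}
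  \dot S \,=\, \frac{S(2-S)}{4-S}\Bigl(2-\frac{\dot J}{J}\Bigr)\,,\qquad
  \frac{\dot W}{W} \,=\, -\frac{S}{4-S}\Bigl(6-S-\frac{\dot J}{J}\Bigr)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By hypothesis $J'\le0$ wherever $S<1$, and \eqref{eq:SW} shows that $S'>0$
there. Since $S(0)=0$ and $S(\infty)=2$, there is $r_*\in\Rp$ such that $S<1$ on
$(0,r_*)$ and $S\ge1$ on $[r_*,\infty)$. If $\kappa^2J(\rho)\ge1/4$, we know that
$T(\rho)\ge0$. Otherwise Lemma~\ref{lem:exist} provides a barrier at $\rho$: we use
case ii) if $\rho\ge r_*$, and case iii) with $\rho'=r_*$ if $\rho<r_*$. Hence
$T\ge0$ on $\Rp$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HG}, part 1]
The first assertion follows from Corollary~\ref{cor:T} and
Theorem~\ref{thm:crit}. For the second, note that $f(S_m)=m(m+2)/4$, so that
\begin{equation}\label{eq:rmk}
  \kappa^2r_{m,k}^2\,f(S_m) \,=\, 1/4\,.
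\end{equation}
By \eqref{eq:JS}, inequality \eqref{eq:HG} is automatic at any $r\ge r_{m,k}$
where $S(r)<S_m$.
\end{proof}

\section{Construction of unstable vortices}\label{sec5}

\subsection{Unstable modes of a rigid core}\label{subsec51}

We prove the first assertion in part 2 of Theorem~\ref{thm:crit}. Assume that
$T(\rho)<0$, so that $0<\nu(\rho)<1$, and write $\Omega_*=\Omega(\rho)$,
$\alpha=y_-(\rho)$. For the profile $W^\rho$, we shall match the ratios $Y_1/Y_2$ of
$Y^0$ and $Y^\infty$ at $r=\rho$.

On $(0,\rho)$ the function $g=c-\Omega_*$ is constant, and \eqref{eq:Y} gives
\[
  (4\Omega_*^2-m^2g^2)Y_1 \,=\, 2\Omega_*Y_2-g\dot Y_2\,,\qquad
  \ddot Y_2 \,=\, \Bigl(m^2+k^2r^2-\frac{4\Omega_*^2\kappa^2r^2}{g^2}\Bigr)Y_2\,.
\]
For large $n\in\N$ and bounded $\zeta\in\C$, we choose $c=c_n(\zeta)$ so that
\begin{equation}\label{eq:gz}
  g \,=\, -\frac{2\Omega_*\kappa\rho}{(z^2+k^2\rho^2)^{1/2}}\,,\qquad
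  z \,=\, n\pi+\frac{m\pi}{2}+\frac\pi4+\zeta\,.
\end{equation}
Then $Y_2^0$ is a nonzero multiple of the Bessel function $\mathsf J_m(zr/\rho)$.
The classical asymptotics of $\mathsf J_m$ give
$\mathsf J_m'(z)/\mathsf J_m(z)\to-\tan\zeta$ as $n\to\infty$, hence
\[
  F_n(\zeta) \,:=\, \frac{Y_1^0}{Y_2^0}(\rho,c_n(\zeta)) \,=\,
  \frac{2\Omega_*-gz\,\mathsf J_m'(z)/\mathsf J_m(z)}{4\Omega_*^2-m^2g^2}
  \,\longrightarrow\, F(\zeta) \,:=\, \frac{1-\kappa\rho\tan\zeta}{2\Omega_*}\,,
\]
locally uniformly in the strip $|\Re\zeta|<\pi/2$. Let $\bbD$ be a small disc
centered at the real point of that strip where $F=1/\alpha$, and let
$\bbD_+=\bbD\cap\bbH$. For large $n$, the map $F_n$ is univalent on $\bbD$, and its
range contains a fixed closed disc $\Delta$ centered at $1/\alpha$. As $F_n$ is
real and decreasing on the real axis, $F_n^{-1}$ maps
$\Delta\cap\{\Im<0\}$ into $\bbD_+$.

Consider next $G_n(\zeta)=(Y_1^\infty/Y_2^\infty)(\rho,c_n(\zeta))$ for
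$\zeta\in\bbD_+$, which can be computed with the profile $W$. By \eqref{eq:gz},
$\Re g$ is negative and of order $1/n$, while $0<a\le C/n^2$. We apply
Lemma~\ref{lem:layer} at the radius $\rho'=\Omega^{-1}(\Re c)$, which tends to
$\rho$. Here $\cE=\cO(|g|)$ and $\phi\to\pi$, so \eqref{eq:I1} gives
\[
  I\bigl(Y^\infty(\rho,c_n(\zeta))\bigr) \,\longrightarrow\,
  \frac{\sin(\pi\nu)}{\nu\mu}\,T(\rho) \,<\, 0\,,
\]
uniformly on $\bbD_+$. Since $Q_\rho(U(\rho))\neq0$, the vector $U(\rho)$ is not an
eigenvector of $M(\rho)$. The direction of $g^{M(\rho')}U(\rho')$ therefore
converges to that of $(1,\alpha)$, the eigenvector for $-\nu/2$. By
\eqref{eq:layer}, $G_n\to1/\alpha$ uniformly on $\bbD_+$.

Fix a large $n$. On $\bbD_+$ we have $|Y^\infty|\le Cn^\gamma$, so that
$\Im G_n=I(Y^\infty)/|Y_2^\infty|^2$ is bounded above by a negative constant.
Thus $F_n^{-1}\circ G_n$ maps the convex set $\bbD_+$ continuously into a
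compact subset of itself, and has a fixed point $\zeta_n$ by Brouwer's theorem.
The numbers $c_n(\zeta_n)\in\bbH$ are zeros of the determinant of $W^\rho$. They
converge to the real number $\Omega_*$, so there are infinitely many of them.

\subsection{Regularization of the core}\label{subsec52}

The next lemma completes the proof of Theorem~\ref{thm:crit}. Let $\chi$ be a
smooth nonincreasing function on $\Rpb$, equal to $1$ near the origin, positive
on $[0,\rho)$, and zero on $[\rho,\infty)$.

\begin{lem}\label{lem:smooth}
Let $W\in\MM$. For each $n\in\N$ there is a profile $W_n\in\MM$ with Richardson
function $J_n=(1+n\chi)J$, and with the same velocity as $W$ on $[\rho,\infty)$.
It is smooth if $W$ is. If $T(\rho)<0$, then $W_n$ is unstable for all large $n$.
\end{lem}

\begin{proof}
Define $S_n=f^{-1}(J_n/r^2)$, solve $\dot\Omega_n=-S_n\Omega_n$ with
$\Omega_n(\rho)=\Omega(\rho)$, and set $W_n=(2-S_n)\Omega_n$. Nothing is changed on
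$[\rho,\infty)$. Near the origin we have
\[
  \frac{S_n}{\sqrt{2-S_n}} \,=\, \frac{1}{\sqrt{1+n}}\,\frac{S}{\sqrt{2-S}}\,,
\]
so $S_n$ is a smooth function of $S$ that vanishes with $S$. As $S\in\cC^1(\Rpb)$
and $S(0)=S'(0)=0$, it follows that $W_n\in\cC^1(\Rpb)$, that $W_n'(0)=0$, and
that $W_n$ is smooth if $W$ is. Moreover $S_n\le S$ and
$\dot J_n/J_n\le\dot J/J$, so \eqref{eq:SW} gives $W_n'<0$ on $\Rp$. Thus
$W_n\in\MM$.

On $(0,\rho)$ we have $0<S_n\le S\le Cr$ and $S_n\to0$. Hence $\Omega_n\to\Omega(\rho)$
on $[0,\rho]$ and $W_n\to W^\rho$ pointwise, with the uniform bounds required in
Lemma~\ref{lem:jost}. The determinants of $W_n$ thus converge to that of
$W^\rho$, locally uniformly on $\bbH$. The limit is not identically zero, and it
has a zero if $T(\rho)<0$. We conclude by Hurwitz's theorem.
\end{proof}

\subsection{Profiles with negative absorption}\label{subsec53}

It remains to find profiles for which $T$ takes a negative value. They arise
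when the solution oscillates outside the critical radius.

\begin{lem}\label{lem:wind}
Let $0<\rho<r_1$, and let $(W_\tau)_{\tau\in[0,1]}$ be profiles in $\MM$ which
coincide on $[0,r_1]$, depend continuously on $\tau$ at each point, and have
bounded circulations. Set $b=\Omega_0(\rho)$. Assume that $\kappa^2J_0(\rho)<1/4$,
that $J_0'\le0$ on $[\rho,\infty)$, and that for $\tau=1$ the function
$Y_1^\infty(\cdot,b)$ has at least two zeros in $(r_1,\infty)$. Then
$T_\tau(\rho)<0$ for some $\tau$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:jost}, the angle $\vartheta^\infty_\tau(r_1)$ defined in
\eqref{eq:prufer} is continuous in $\tau$. It is smaller than $\pi$ for $\tau=0$,
by Lemmas~\ref{lem:barrier} and \ref{lem:exist}, and larger than $2\pi$ for
$\tau=1$. So the line spanned by $Y^\infty_\tau(r_1,b)$ takes every position in
$\R^2$. By the last assertion of Lemma~\ref{lem:layer}, so does the line spanned
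by $U_\tau(\rho)$. The form $Q_\rho$ is indefinite and independent of $\tau$, and
the result follows from \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HG}, part 2]
Fix $\rho\in(r_0,r_{m,k})$. In view of \eqref{eq:rmk}, there is $\bar S\in(0,S_m)$
such that $\kappa^2\rho^2f(\bar S)<1/4$. Take the Kaufmann-Scully profile
$W_0=2(1+r^2/\ell^2)^{-2}$, whose shear is $2r^2/(\ell^2+r^2)$ and for which
$J_0=\ell^2+\ell^4/r^2$. Choose $\ell$ so that the shear at $\rho$ equals $\bar S$.
Then $\kappa^2J_0(\rho)<1/4$. With $b=\Omega_0(\rho)$, the inequality $\bar S<S_m$
means that
\begin{equation}\label{eq:w}
  m(b-w/2) \,<\, w
\end{equation}
holds for $w=W_0(\rho)$. We fix a slightly smaller $w$ that still satisfies
\eqref{eq:w}, and then $r_1>\rho$ with $W_0(r_1)>w$.

Given $L>r_1$, let $W_1\in\MM$ be any smooth profile that equals $W_0$ on
$[0,r_1]$ and satisfies $W_1(L)\ge w$. For this profile and $c=b$, we have
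$\Phi\ge w^2$ and $0<g(r_1)\le g\le b-w/2$ on $[r_1,L]$. The vector
$\hat Y=(Y_1,rY_2)$ solves
\[
  \hat Y_1' \,=\, \frac{\kappa^2}{g}\,\hat Y_2+\cO\Bigl(\frac{|\hat Y|}{r}\Bigr)\,,\qquad
  \hat Y_2' \,=\, -\frac{\Phi-m^2g^2}{g}\,\hat Y_1+\cO\Bigl(\frac{|\hat Y|}{r}\Bigr)\,,
\]
with constants independent of $L$. By \eqref{eq:w}, both $\kappa^2/g$ and
$(\Phi-m^2g^2)/g$ are bounded below on $[r_1,L]$ by a positive constant
independent of $L$. Beyond a fixed radius, $\hat Y$ therefore rotates at a rate
that is bounded away from zero, and $Y_1^\infty$ has two zeros in $(r_1,L)$ if
$L$ is large.

Lemma~\ref{lem:wind}, applied to $W_\tau=(1-\tau)W_0+\tau W_1$, gives a smooth
profile with $T(\rho)<0$. The corresponding profiles $W_n$ of
Lemma~\ref{lem:smooth} are unstable for large $n$. They also satisfy
\eqref{eq:HG} on $(0,r_0]$ for large $n$, because $\chi J$ is bounded away from
zero on that interval.
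\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $\beta\le1$. If $W$ is unstable in the sector $(m,k)$, then
$W(\ell\,\cdot)$ is unstable in the sector $(m,\ell k)$, and the conditions on $J$
are invariant under such dilations. So it suffices to treat one value of $k$.

Let $j_0$ be a smooth nonincreasing function on $\Rp$, proportional to $r^{-2}$
near the origin and equal to $1$ on $[1,\infty)$. Given $L>4$, let $j_1$ be
smooth, equal to $j_0$ on $(0,2]$, proportional to $r^\beta$ on $[4,L]$, and
constant on $[2L,\infty)$, with $0\le rj_1'\le\beta j_1$ on $[2,\infty)$. We choose
it independent of $L$ on $(0,4]$. For large $\Lambda$, set
\[
  J_\tau \,=\, \Lambda^2\bigl((1-\tau)j_0+\tau j_1\bigr)\,,\qquad
  \kappa \,=\, \frac{1}{3\Lambda}\,,\qquad \rho=1\,,\qquad r_1=2\,.
\]
Define $S_\tau=f^{-1}(J_\tau/r^2)$, then $\Omega_\tau$ by
$\dot\Omega_\tau=-S_\tau\Omega_\tau$ and $\Omega_\tau(1)=1$, and finally
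$W_\tau=(2-S_\tau)\Omega_\tau$. Near the origin, $S_\tau$ is a smooth function of
$r^2$ vanishing at $0$. At infinity $2-S_\tau=\cO(r^{-2})$, hence
$W_\tau=\cO(r^{-4})$, uniformly in $\tau$. Together with \eqref{eq:SW} and the
inequality $\dot J_\tau\le\beta J_\tau$, this shows that the $W_\tau$ are smooth
profiles in $\MM$. They coincide on $[0,2]$, and $\kappa^2J_0(1)=1/9$.

Take $\tau=1$ and $c=1$, and let $\Lambda\to\infty$ with $L$ fixed. Set
$G(r)=2\int_1^rj_1(s)^{-1/2}\dd s$. Uniformly on $[1,L]$, we have
\[
  \Lambda S\to\dot G\,,\qquad \Omega\to1\,,\qquad W\to2\,,\qquad \Lambda g\to G\,,\qquad
  h\to1\,,\qquad \Lambda\dot h\to0\,.
\]
By \eqref{eq:SW}, $\Lambda\dot W\to-(3-\beta/2)\dot G$ on $[4,L]$. On that interval,
the potential $\cV$ in \eqref{eq:scalar} thus converges uniformly to
\[
  \cV_\infty \,=\, m^2-\frac{4r^2}{9G^2}+\Bigl(3-\frac\beta2\Bigr)\frac{\dot G}{G}\,.
\]
Here $G=C_1r^{1-\beta/2}+C_2$, with $C_1>0$ and $C_2$ independent of $L$, so this
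expression tends to $-\infty$ as $r\to\infty$. Choosing first $L$ and then
$\Lambda$ large, we obtain $\cV<-\pi^2$ on $[e^{-3}L,L]\subset[4,L]$. Since
$1/h\le1$, Sturm's comparison theorem in the variable $\log r$ gives at least
two zeros of $Y_1^\infty$ there.

Lemmas~\ref{lem:wind} and \ref{lem:smooth} now provide a smooth unstable profile
with $J=(1+n\chi)J_\tau$. It satisfies $\dot J\le\beta J$ on $\Rp$, and $J'\le0$
outside $[2,2L]$. On $[2,2L]$ we have $S\le2rJ^{-1/2}\le4L/\Lambda$, which is
smaller than $\beta$ if $\Lambda$ was chosen large enough.
\end{proof}

\section{Vortices with two scales}\label{sec6}

We now prove Theorem~\ref{thm:two}. The idea is that the narrow component $\tW$
creates a critical layer for the Kelvin waves of the broad component $W$, and
that this layer amplifies them. Quantities attached to $W_\eps$ carry the index
$\eps$; in particular $\Omega_\eps(r)=\Omega(r)+\tO(r/\eps)$.

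\subsection{Kelvin waves of the broad vortex}\label{subsec61}

The determinant $D$ of $W$ has real zeros accumulating at $\Omega(0)$ from above.
This is shown in \cite[Section~3.2]{GS1} when $W''(0)<0$, and the general case
is as follows. For $c=\Omega(0)$ we have $g=\cO(r^2)$ and $\dot W=\cO(r^2)$ near
the origin, so that $\cV\to-\infty$ as $r\to0$. By Sturm's theorem, the number of
zeros of $Y_1^0(\cdot,b)$ in $(0,1)$ tends to infinity as $b\to\Omega(0)_+$. By
\eqref{eq:prufer}, $\vartheta^0(1)\to-\infty$ while $\vartheta^\infty(1)>0$. The
difference of these angles is continuous in $b$, so it belongs to $\pi\Z$ for
values of $b$ arbitrarily close to $\Omega(0)$.

It therefore suffices to fix a zero $b_0$ of $D$ with
$\Omega(0)<b_0<\Omega(0)+\tO(0)$, and to prove the following statement.

\begin{prop}\label{prop:two}
If $\bbD$ is a sufficiently small disc centered at $b_0$, then $D_\eps$ has a
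zero in $\bbD\cap\bbH$ for all sufficiently small $\eps$.
\end{prop}

We use the variable $x=r/\eps$, noting that $r\partial_r=x\partial_x$. As
$\eps\to0$, system \eqref{eq:Y} for $W_\eps$ converges to the {\em limit system},
in which $\kappa=0$, the vorticity is $W(0)+\tW(x)$, and $g$ is replaced by
$g_0=c-\Omega(0)-\tO(x)$. Its scalar form is Rayleigh's equation
\begin{equation}\label{eq:ray}
  \ddot\psi \,=\, \Bigl(m^2-\frac{x\tW'(x)}{g_0}\Bigr)\psi\,.
\end{equation}
Let $x_0>0$ be the zero of $g_0$ when $c=b_0$, and let $\ell=2x_0$. We take $\bbD$
so small that $\Re g_0>0$ on $[\ell,\infty)$ for $c\in\overline\bbD$. The solutions
$Y_\eps^0$ and $Y_\eps^\infty$ will be matched at $r=\eps\ell$, through the
corresponding values $Z_\eps^0(c)$ and $Z_\eps^\infty(c)$ of
\begin{equation}\label{eq:Z}
  Z \,=\, g_\eps\Bigl(\frac{Y_2}{Y_1}-\frac{2\Omega_\eps}{h}\Bigr) \,=\,
  \frac{g_\eps^2\,\dot\xi}{h\,\xi}\,,\qquad\hbox{where}\quad \xi=\frac{\psi}{g_\eps}\,.
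\end{equation}

\subsection{The inner solution}\label{subsec62}

\begin{lem}\label{lem:inner}
If $\bbD$ and $\eps$ are small, $Z_\eps^0$ extends holomorphically from
$\bbD\cap\bbH$ to a neighborhood of $\overline\bbD$. The extension converges
uniformly on $\overline\bbD$, as $\eps\to0$, to a function $Z^0$ such that
$\Im Z^0(b_0)<0$.
\end{lem}

\begin{proof}
Choose a small closed disc centered at $x_0$, on which $\tW$ and $\tO$ are
holomorphic and $\Re\tO'<0$. For small $\eps$, the functions $W_\eps(\eps x)$ and
$\Omega_\eps(\eps x)$ have the same properties. In the upper half of that disc we
then have $\Im\Omega_\eps(\eps x)\le0$, so $g_\eps$ does not vanish there if
$c\in\bbH$. Consequently $Y^0_\eps(\eps\ell,c)$ can be computed along the path from
$0$ to $\ell$ that avoids $x_0$ by the upper semicircle.

On this path $g_\eps$ stays away from zero for all $c$ near $b_0$ and all small
$\eps$. This defines a holomorphic extension of $\eps^{-m}Y_\eps^0(\eps\ell,c)$,
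which converges uniformly to the corresponding solution of the limit system.
(Near $x=0$, use the Volterra equation of Section~\ref{subsec71}.) Let $\psi$ be
the solution of \eqref{eq:ray} for $c=b_0$ that behaves like $x^m$ at the origin,
continued along the path. In view of \eqref{eq:Z}, it remains to prove that
$\Im(\dot\psi\bar\psi)<0$ at $x=\ell$.

The point $x_0$ is a regular singular point with exponents $0$ and $1$, and
$\psi$ is real on $(0,x_0)$. So $\psi$ has a real limit $\psi(x_0)$, and
\eqref{eq:ray} gives
\[
  \dot\psi \,=\, \frac{\tW'(x_0)}{\tO'(x_0)}\,\psi(x_0)\log(x_0-x)+C+o(1)
  \qquad\hbox{as } x\to x_0\,,
\]
with $C\in\R$. Passing above $x_0$, the logarithm acquires the imaginary part
$-\pi$. On $(x_0,\infty)$ the equation is real, so $\Im(\dot\psi\bar\psi)$ is
constant there, and equal to
\[
  -\pi\,\frac{\tW'(x_0)}{\tO'(x_0)}\,\psi(x_0)^2\,.
\]
This is negative provided $\psi(x_0)\neq0$.

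To check this, observe that $\varphi=-xg_0$ is positive on $(0,x_0)$, vanishes at
$x_0$, and solves \eqref{eq:ray} with $m$ replaced by $1$. The Wronskian
$H=\dot\psi\varphi-\psi\dot\varphi$ vanishes at the origin and satisfies
$\dot H=(m^2-1)\psi\varphi$. Since $m\ge2$, both $H$ and $\psi/\varphi$ increase as
long as $\psi>0$, hence on all of $(0,x_0)$. Thus
$-\psi(x_0)\dot\varphi(x_0)=\lim_{x\to x_0}H>0$.
\end{proof}

\subsection{The outer solution}\label{subsec63}

\begin{lem}\label{lem:outer}
If $\bbD$ is small, then for small $\eps$ the function $Z_\eps^\infty$ is
meromorphic near $\overline\bbD$, has a pole in $\bbD$, and satisfies
$\Im Z_\eps^\infty\ge0$ at all regular points with $a\le0$. As $\eps\to0$, it
converges uniformly on $\partial\bbD$ to a function $Z^\infty$ which is holomorphic
near $b_0$, independent of $\bbD$, and real at $b_0$.
\end{lem}

\begin{proof}
For $c\in\overline\bbD$ we have $\Re g_\eps>0$ on $[\eps\ell,\infty)$. Hence
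$Z^\infty_\eps$ is a quotient of holomorphic functions, which are real on the
real axis. In terms of $\xi$, equation \eqref{eq:scalar} reads
\[
  r\partial_r\Bigl(\frac{g_\eps^2\dot\xi}{h}\Bigr) \,=\, \Bigl(m^2g_\eps^2
  -\frac{\kappa^2r^2\Phi_\eps}{h}-2g_\eps\,r\partial_r\Bigl(\frac{\Omega_\eps}{h}\Bigr)\Bigr)\xi\,.
\]
We multiply by $\bar\xi$, integrate, and take imaginary parts, to get
\[
  -\Im\Bigl(\frac{g_\eps^2\dot\xi\bar\xi}{h}\Bigr)(\eps\ell) \,=\, 2a\int_{\eps\ell}^\infty
  \Bigl\{\Re(g_\eps)\Bigl(\frac{|\dot\xi|^2}{h}+m^2|\xi|^2\Bigr)
  -r\partial_r\Bigl(\frac{\Omega_\eps}{h}\Bigr)|\xi|^2\Bigr\}\frac{{\rm d}r}{r}\,.
\]
The integral is positive. So for $a\neq0$ we have $\xi(\eps\ell)\neq0$ and
$a\Im Z_\eps^\infty<0$.

Let $A_*=A(0)/g(0)+m^2g(0)N$ be the matrix of system \eqref{eq:Y} for $W$ at
$r=0$, so that $A_*e_\pm=\pm me_\pm$. The matrix of the limit system is
$A_*+\cO(x^{-2})$ at infinity. That system thus has a unique solution
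$Y^*(x,c)$ on $[\ell,\infty)$ with $x^mY^*\to e_-$, and it is holomorphic in $c$.
On the other hand, for the profile $W$, we have $r^mY^\infty\to d(c)e_-$ as
$r\to0$, where $D(c)=-2mg(0)d(c)$. We claim that
\begin{equation}\label{eq:match}
  \eps^mY_\eps^\infty(\eps\ell,c) \,\longrightarrow\, d(c)\,Y^*(\ell,c)\,,\qquad
  \hbox{uniformly on }\overline\bbD\,.
\end{equation}

Indeed, on $[\eps\ell,1]$ the vector $P_\eps=r^mY_\eps^\infty$ solves
\[
  \dot P_\eps \,=\, \bigl(A_*+m+\cO(r+\eps^2/r^2)\bigr)P_\eps\,.
\]
For $t\ge0$ we have $e^{-t(A_*+m)}=\Pi+\cO(e^{-2mt})$, where $\Pi$ is the
projection onto $e_-$ along $e_+$. The error term has a bounded integral with
respect to ${\rm d}r/r$. By Gronwall's lemma, the propagator toward decreasing
$r$ is bounded uniformly in $\eps$, and so is $P_\eps$. For $x\ge\ell$ and
$\eps x\le\delta\le1$, Duhamel's formula then gives
\[
  P_\eps(\eps x) \,=\, \Pi P_\eps(\delta)+\cO\bigl((\eps x/\delta)^{2m}+\delta+x^{-2}\bigr)\,.
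\]
By Lemma~\ref{lem:jost}, $P_\eps(\delta)\to\delta^mY^\infty(\delta,c)$ as $\eps\to0$.
Letting then $\delta\to0$, we find
\[
  \limsup_{\eps\to0}\ \sup_{c\in\overline\bbD}\,\bigl|P_\eps(\eps x)-d(c)x^mY^*(x,c)\bigr|
  \,\longrightarrow\, 0\qquad\hbox{as } x\to\infty\,.
\]
The propagator from $\eps x$ to $\eps\ell$ is bounded independently of $x$, and
converges to that of the limit system. This proves \eqref{eq:match}.

For $c=b_0$, the coefficient in \eqref{eq:ray} is positive on $[\ell,\infty)$, so
the decaying solution has no zero there. Thus $Y_1^*(\ell,c)\neq0$ on
$\overline\bbD$ if $\bbD$ is small, and we define $Z^\infty$ from $Y^*$ as in
\eqref{eq:Z}. We may also assume that $b_0$ is the only zero of $d$ in
$\overline\bbD$. Then \eqref{eq:match} gives the convergence on $\partial\bbD$. By
Hurwitz's theorem, the first component of $Y_\eps^\infty(\eps\ell,\cdot)$ vanishes at
some point of $\bbD$. The second component does not vanish at that point, which
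is therefore a pole of $Z_\eps^\infty$.
\end{proof}

\subsection{End of the proof}\label{subsec64}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We choose $\bbD$ so small that $\Im Z^0<0$ and $\Im(Z^\infty-Z^0)>0$ on
$\overline\bbD$. For small $\eps$, the function $Z_\eps^\infty-Z_\eps^0$ has positive
imaginary part on $\partial\bbD$. By the argument principle, it has as many zeros
as poles in $\bbD$, hence at least one zero $c$. At that point
$\Im Z_\eps^\infty(c)=\Im Z_\eps^0(c)<0$, and Lemma~\ref{lem:outer} forces
$c\in\bbH$. So $Y_\eps^0$ and $Y_\eps^\infty$ are proportional, and $D_\eps(c)=0$.
\end{proof}

Theorem~\ref{thm:two} follows by taking $n$ distinct values of $b_0$ and disjoint
discs.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
By \eqref{eq:L}, the operator $L_{m,k}$ depends continuously, in norm, on
$W\in\cC^1_b(\Rpb)$. Isolated points of the spectrum persist under small
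perturbations \cite[IV-\S3]{Ka}, so the set of unstable profiles is open.

Given $W\in\MM$, apply the heat semigroup of $\R^2$ to $W(|x|)$ for a short
time. The resulting profile $\tW$ is real analytic and has the same
circulation. Its derivative tends to zero at infinity, and is negative on $\Rp$
by the strong maximum principle for $\partial_{x_1}\tW$ in the half-plane $x_1>0$.
So $\tW\in\MM$, and $\tW$ is as close as we wish to $W$ in $\cC^1_b(\Rpb)$. Given
$\delta>0$, Theorem~\ref{thm:two} shows that $\delta e^{-r^2}+\tW(r/\eps)$ is
unstable in the sector $(m,1)$ for small $\eps$. By dilation,
$\tW(r)+\delta e^{-\eps^2r^2}$ is unstable in the sector $(m,\eps)$. This profile
lies within distance $2\delta$ of $\tW$.
\end{proof}

\section{Appendix}\label{sec7}

\subsection{Proof of Lemma~\ref{lem:jost}}\label{subsec71}

When $W=\Omega=0$, system \eqref{eq:Y} has the solutions $(\dot B,m^2cB)$, where
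$B$ is one of the modified Bessel functions $K_m(kr)$, $I_m(kr)$. In the
variables $\hat Y=(r^{-1/2}Y_1,r^{1/2}Y_2)$, they are asymptotic to multiples of
$e^{\mp kr}(1,\mp mc/\kappa)$. The corresponding propagator from $r'$ to $r\le r'$
is thus $\cO(e^{k(r'-r)})$. In the same variables, and with $\partial_r$ as the
derivative, the full system differs from this one by a matrix of size
$\cO(r^{-2})$, because $W\le2\Omega\le2C_0r^{-2}$. So $e^{kr}\hat Y$ solves a Volterra
equation on $[r_0,\infty)$, whose kernel is dominated by an integrable function
of $r'$.

Near the origin, the matrix in \eqref{eq:Y} is $A_*+\cO(r)$, where
$A_*=A(0)/g(0)+m^2g(0)N$ satisfies $A_*e_\pm=\pm me_\pm$. So $r^{-m}Y$ solves a
Volterra equation on $(0,r_0]$ with a bounded kernel.

In both cases the Neumann series converges uniformly. This gives existence,
uniqueness, reality and holomorphy, and continuity in $(W,\Omega)$ follows by
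dominated convergence. The behavior of the independent solutions is given by
Levinson's theorem on integrable perturbations \cite[Section~3.8]{CL}. \qed

\subsection{Proof of Lemma~\ref{lem:layer}}\label{subsec72}

Since $J>0$, we can choose $\gamma$ with $\max_K\Re\nu<2\gamma<1$. The formula
$z^M=\cosh(\frac\nu2\log z)+\frac2\nu\sinh(\frac\nu2\log z)M$ shows that, for
$\rho\in K$ and $0\le\arg z\le\pi$,
\begin{equation}\label{eq:zM}
  \|z^{\pm M}\| \,\le\, C\max(|z|,|z|^{-1})^\gamma\,.
\end{equation}
Near $\rho$ we use the variable $t=\Omega(\rho)-\Omega(r)\in[-t_0,t_0]$, where $t_0$
depends on $K$ but not on $\rho$. Then $g=t+ia$, and \eqref{eq:Y} becomes
\[
  \partial_tY \,=\, \Bigl(\frac Mg+B_a(t)\Bigr)Y\,,\qquad
  B_a \,=\, \frac{M(r)-M(\rho)}{g}+\frac{m^2g}{\mu(r)}\,N\,.
\]
As $M(r)$ is of class $\cC^1$, we have $\|B_a\|\le C$, and
$\|B_a(t)-B_0(t)\|\le Ca/t$ for $t>0$. Let $P_a(t,\tau)$ be the propagator from
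$\tau$ to $t$, and write $Y_{(a)}(t)=Y^\infty(r,\Omega(\rho)+ia)$.

\smallskip\noindent{\bf Step 1: the propagator.} Let $0<\lambda\le t_0$, and consider
an interval on which $0<|g|\le2\lambda$. By \eqref{eq:zM}, the vector
$(g/\lambda)^{-M}Y$ solves a linear system whose matrix is bounded by
$C(\lambda/|t|)^{2\gamma}$. The integral of this bound over $|t|\le2\lambda$ is
$\cO(\lambda)$. For $t,\tau$ in that interval, we thus have
\begin{equation}\label{eq:prop}
  P_a(t,\tau) \,=\, \bigl(g(t)/\lambda\bigr)^{M}\bigl(1+\cO(\lambda)\bigr)
  \bigl(g(\tau)/\lambda\bigr)^{-M}\,.
\end{equation}
Taking $\lambda=\tau$, we deduce that
\begin{equation}\label{eq:prop2}
  \|P_a(t,\tau)^{\pm1}\| \,\le\, C(\tau/t)^\gamma\,,\qquad
  \hbox{if } 0<t\le\tau\le t_0 \hbox{ and } 0\le a\le t\,.
\end{equation}

\noindent{\bf Step 2: the case $a=0$.} The vector $t^{-M}Y_{(0)}(t)$ solves a real
linear system with coefficients of size $\cO(t^{-2\gamma})$. It therefore has a
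limit $U(\rho)$ as $t\to0_+$, which is the image of $Y_{(0)}(t_0)$ under an
invertible real matrix. The same holds with any $r_1>\rho$ as the starting point,
which proves the last assertion of the lemma. The convergence is uniform on
$K$, so $U$ is continuous. Taking $\lambda=t$ and $\tau\to0$ in \eqref{eq:prop}, we
obtain
\begin{equation}\label{eq:a0}
  Y_{(0)}(t) \,=\, \bigl(1+\cO(t)\bigr)\,t^MU\,,
\end{equation}
which is \eqref{eq:layer} for $a=0$.

\smallskip\noindent{\bf Step 3: the case $a>0$.} Fix $t$, and set
$\lambda=|t+ia|\in[a,t_0]$. For $\tau\in[\lambda,t_0]$, let
$\tilde Y(\tau)=(g(\tau)/\tau)^MY_{(0)}(\tau)$. Since $(g/\tau)^M=1+\cO(a/\tau)$, we have
\[
  \partial_\tau\tilde Y-\Bigl(\frac Mg+B_a\Bigr)\tilde Y \,=\,
  \bigl((g/\tau)^MB_0-B_a(g/\tau)^M\bigr)Y_{(0)} \,=\, \cO\Bigl(\frac a\tau\,|Y_{(0)}(\tau)|\Bigr)\,.
\]
At $\tau=t_0$ we have $|Y_{(a)}-\tilde Y|\le Ca|Y_{(0)}|$, because $Y^\infty$ is
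holomorphic in $c$ there. We apply Duhamel's formula, and we use
\eqref{eq:prop2} twice, for $P_a(\lambda,\tau)$ and for
$Y_{(0)}(\tau)=P_0(\tau,\lambda)Y_{(0)}(\lambda)$. This gives
\[
  |Y_{(a)}(\lambda)-\tilde Y(\lambda)| \,\le\, Ca\lambda^{-2\gamma}
  \Bigl(1+\int_\lambda^{t_0}\tau^{2\gamma-1}\dd\tau\Bigr)|Y_{(0)}(\lambda)|
  \,\le\, Ca\lambda^{-2\gamma}|Y_{(0)}(\lambda)|\,.
\]
In view of \eqref{eq:a0}, it follows that
\[
  \bigl(g(\lambda)/\lambda\bigr)^{-M}Y_{(a)}(\lambda) \,=\, \lambda^MU+\cO\bigl(\cE\,|\lambda^MU|\bigr)\,.
\]
Finally $|g|\le2\lambda$ on $[t,\lambda]$, so \eqref{eq:prop} yields
\[
  Y_{(a)}(t) \,=\, \bigl(g(t)/\lambda\bigr)^M\Bigl(\lambda^MU+\cO\bigl(\cE\,|\lambda^MU|\bigr)\Bigr)\,.
\]
As $|g(t)/\lambda|=1$, the matrix $(g(t)/\lambda)^M$ and its inverse are bounded, and
\eqref{eq:layer} follows. \qed

\end{document}
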